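\documentclass[11pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{Terminal limits of hypersurfaces of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\tableofcontents

\begin{abstract}
Mori asked whether a smooth limit of hypersurfaces of prime degree and of dimension at least $3$ is again a hypersurface.
We prove that the answer is negative if the limit is allowed to have Gorenstein terminal singularities, in every dimension $n \ge 3$ and for every prime $p \equiv 1 \bmod 4$.
In dimension $3$ the total space of the degeneration is smooth and the limit has only nodes.
For quintic threefolds two nodes suffice, and such limits fill a divisor in the deformation space.
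The question for smooth limits is not answered.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A small deformation of a smooth hypersurface of dimension at least $3$ is a hypersurface, but a specialization need not be.
Mori \cite{Mori} showed that hypersurfaces of composite degree specialize to smooth weighted complete intersections.
His construction gives nothing for a prime degree, and he asked whether every smooth limit of hypersurfaces of prime degree and of dimension $n \ge 3$ is a hypersurface.

The answer is positive in degrees $2$ and $3$ (cf. \cite{Fujita}).
Ottem and Schreieder \cite{OS} proved it for quintics of any dimension $n \ge 3$ and for septic threefolds.
The bound on the dimension is needed, because quintic curves and surfaces have other smooth limits (\cite{Horikawa}, \cite{Griffin}).

From the viewpoint of minimal models and of moduli, it is natural to allow the limit to have terminal singularities.
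We keep the requirement that the hyperplane class extends to an ample invertible sheaf, since this is where the primality of the degree enters (see \S 2.3).
We show that the positive answer is then lost, already in the degree treated in \cite{OS}.

Our result is as follows.

\begin{Thm}[Theorems \ref{terminal}, \ref{nodal}, \ref{quintic}]\label{main}
Let $n \ge 3$ and $k \ge 1$ be integers, and put $d = 4k+1$.
There are a flat projective morphism $\mathcal X \to \Delta$ to a disk and a relatively ample invertible sheaf $\mathcal L$ on $\mathcal X$, with fibers $(X_t,L_t)$, having the following properties.

\begin{enumerate}
\item For $t \ne 0$, $X_t$ is a smooth hypersurface of degree $d$ in $\mathbf P^{n+1}$ and $L_t = \mathcal O(1)$.

\item $X_0$ is a variety with Gorenstein terminal singularities, and $\omega_{X_0} \cong L_0^{\otimes (d-n-2)}$.

\item $h^0(X_0,L_0) = n+2$, and $\vert L_0 \vert$ has exactly one base point.
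The variety $X_0$ is not isomorphic to a hypersurface, nor to any complete intersection in a projective space.
The section ring of $L_0$ is not a complete intersection.

\item If $n = 3$, then $\mathcal X$ is smooth and the singularities of $X_0$ are exactly $2k^2$ nodes.

\item If $n = 3$ and $d = 5$, then $X_0$ has a small resolution which is a projective Calabi-Yau threefold with $(h^{1,1},h^{2,1}) = (2,100)$.
The Kuranishi space of $X_0$ is smooth of dimension $101$, and it contains a smooth divisor parametrizing threefolds with two nodes, none of which is a hypersurface in $\mathbf P^4$.
\end{enumerate}
\end{Thm}

The theorem applies to every prime $p \equiv 1 \bmod 4$, and it covers the Fano, Calabi-Yau and canonically polarized ranges.
By (4), the smoothness assumption in Mori's question cannot be relaxed even to nodes.

We state plainly what is not proved.
We neither prove nor disprove the statement for smooth limits.
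Our limits are never $\mathbf Q$-factorial, and Remark \ref{why} explains why this construction cannot give a smooth one.
We also obtain nothing for primes $p \equiv 3 \bmod 4$.

The closest earlier work concerns quintic surfaces.
Horikawa \cite{Horikawa} found that they specialize to surfaces whose canonical system has a base point, and Griffin \cite{Griffin} wrote down the equations of the family.
The nine equations used below are a form of the extrasymmetric format of Dicks and Reid, and at $t=0$ they are in the rolling factors format (\cite{Reid}, see also \cite{BCP}).
These equations are not new.
What we add is their use in all dimensions $n \ge 3$ and all degrees $4k+1$, the determination of the singularities, and the consequences for quintic threefolds.
Smooth limits of plane curves are studied in \cite{DS}, and a smooth limit of complete intersection surfaces of type $(3,7)$ which is not a complete intersection is constructed in \cite{DLT}.

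The paper is organized as follows.
In \S 2 we collect standard facts and recall Mori's example.
In \S 3 we study a graded degeneration of $\mathbf C^5$, and show by a small modification that its special fiber is terminal.
We cut out $\mathcal X$ from it in \S 4, and find the nodes for $n=3$ in \S 5.
Quintic threefolds are the subject of \S 6.

All varieties are defined over $\mathbf C$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}

\subsection{Notation}

A {\em node} is an ordinary double point.
A birational morphism is {\em small} if its exceptional locus has codimension at least $2$.
For a ring $R$ over $\mathbf C[t]$, we write $\bar R = R/tR$.

Let $R$ be a non-negatively graded ring which is finitely generated over its degree $0$ part $\mathbf C$ or $\mathbf C[t]$.
Suppose that, at each point of $\text{Proj }R$, some ratio of homogeneous elements which do not vanish there has degree $1$.
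Then $\mathcal O(1)$ is an ample invertible sheaf, and $\text{Spec }R \setminus V(R_+) \to \text{Proj }R$ is a $\mathbf G_m$-torsor.
In particular the singularities of $\text{Proj }R$ can be read from the punctured cone.
If the degree $0$ part is $\mathbf C$ and $R$ is Cohen-Macaulay of dimension $n+1 \ge 2$, then
\begin{equation}\label{ACM}
R = \bigoplus_{j \ge 0} H^0(\mathcal O(j)), \qquad H^i(\mathcal O(j)) = 0 \quad (0 < i < n).
\end{equation}

\subsection{Terminal singularities and nodes}

We use three facts from \cite{KM}.
A normal variety with Cartier canonical divisor is terminal if all discrepancies are positive on one resolution (Corollary 2.12).
Terminal singularities are rational, hence Cohen-Macaulay (Theorem 5.22).
A general member of a base point free linear system on a terminal variety is terminal (Lemma 5.17).

The following results on nodal threefolds are needed only in \S 6.

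\begin{Thm}\label{known}
Let $X$ be a projective threefold with $\omega_X \cong \mathcal O_X$ and $H^1(X,\mathcal O_X) = 0$ whose singularities are nodes $P_1,\dots,P_N$.
Let $\tilde X \to X$ be a projective small resolution with exceptional curves $C_1,\dots,C_N$.

(1) {\rm (\cite{Friedman})} There is an exact sequence
\[
0 \to H^1(\tilde X,T_{\tilde X}) \to \text{\rm Ext}^1(\Omega^1_X,\mathcal O_X) \to \bigoplus_{i=1}^N T^1_{X,P_i} \to H^2(\tilde X,\Omega^2_{\tilde X}),
\]
in which a generator of $T^1_{X,P_i} \cong \mathbf C$ is sent to a non-zero multiple of the class $[C_i]$.
Small deformations of $\tilde X$ blow down to deformations of $X$ which keep all the nodes.

(2) {\rm (\cite{Kawamata}, \cite{Ran}, \cite{Tian})} The Kuranishi spaces of $X$ and $\tilde X$ are smooth.

(3) {\rm (\cite{Clemens})} Let $X'$ be a smoothing of $X$, and let $\delta$ be the dimension of the span of the $[C_i]$.
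Then $b_2(\tilde X) = b_2(X') + \delta$, and the Euler numbers satisfy $e(\tilde X) = e(X') + 2N$.
\end{Thm}

\begin{Thm}[\cite{Cheltsov}]\label{factorial}
A nodal hypersurface of degree $d$ in $\mathbf P^4$ with fewer than $(d-1)^2$ nodes is factorial.
\end{Thm}

\subsection{Motivating example: even degree}

Let $u = (u_0,\dots,u_{n+1})$ be variables of degree $1$, and let $q$ be a variable of degree $2$.
For a quadratic form $g(u)$ and a form $f(u,q)$ of degree $d$, consider the family
\[
\{g(u) = tq, \,\, f(u,q) = 0\} \subset \mathbf P(1^{n+2},2) \times \Delta.
\]
For $t \ne 0$ we can eliminate $q$, and the fiber is a hypersurface of degree $d$.
If $d$ is even and $g,f$ are general, then the fiber at $t = 0$ is smooth and misses the vertex $u = 0$.
This is Mori's example.

If $d$ is odd, then $f$ vanishes at the vertex, and $\mathcal O(1)$ is not invertible there.
We will remove this point by adjoining an element $w_1$ of degree $2k+1$ whose square is a non-zero multiple of $q^{2k+1}$ on the locus $u = 0$.
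The ratio $w_1/q^k$ is then a local generator of $\mathcal O(1)$.
In order to do so without changing the general fiber, we take $g$ of rank $3$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A graded degeneration of affine space}

\subsection{The equations}

We fix $k \ge 1$, and consider ten variables with the following degrees:
\[
\begin{array}{c|cccccc}
 & t & x,y,z & q & v_1,v_2 & w_1,w_2 & s \\ \hline
\deg & 0 & 1 & 2 & 2k & 2k+1 & 4k+1
\end{array}
\]
Let $A$ be the quotient of the polynomial ring in these variables by the homogeneous elements
\[
\begin{aligned}
e_1 &= xz-y^2+t^2q, & e_6 &= w_1v_2-w_2v_1+ts, \\
e_2 &= xv_2-yv_1+tw_1, & e_7 &= xs-w_1^2+qv_1^2, \\
e_3 &= yv_2-zv_1+tw_2, & e_8 &= ys-w_1w_2+qv_1v_2, \\
e_4 &= xw_2-yw_1+tqv_1, & e_9 &= zs-w_2^2+qv_2^2. \\
e_5 &= yw_2-zw_1+tqv_2, &&
\end{aligned}
\]

\begin{Lem}\label{generic}
$A[t^{-1}] = \mathbf C[t^{\pm 1},x,y,z,v_1,v_2]$, and in this ring
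\begin{equation}\label{solve}
\begin{gathered}
q = \frac{y^2-xz}{t^2}, \quad w_1 = \frac{yv_1-xv_2}t, \quad w_2 = \frac{zv_1-yv_2}t, \\
s = \frac{zv_1^2-2yv_1v_2+xv_2^2}{t^2}.
\end{gathered}
\end{equation}
\end{Lem}

\begin{proof}
When $t$ is inverted, the equations $e_1=e_2=e_3=e_6=0$ are equivalent to (\ref{solve}).
Substituting the expressions for $w_1$, $w_2$ and $s$, we find
\[
\begin{gathered}
t(xw_2-yw_1) = (xz-y^2)v_1, \qquad t(yw_2-zw_1) = (xz-y^2)v_2, \\
t^2(xs-w_1^2) = (xz-y^2)v_1^2, \qquad t^2(zs-w_2^2) = (xz-y^2)v_2^2, \\
t^2(ys-w_1w_2) = (xz-y^2)v_1v_2.
\end{gathered}
\]
Since $xz-y^2 = -t^2q$, the other five equations follow.
\end{proof}

\subsection{The special fiber}

We describe $\bar A$ by means of the hypersurface
\[
N = \{ms = w^2-qv^2\} \subset \mathbf C^5
\]
with coordinates $(m,v,w,q,s)$.

\begin{Lem}\label{N}
$N$ is a normal variety with terminal singularities.
Its singular locus is the line $\Sigma = \{m=v=w=s=0\}$.
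\end{Lem}

\begin{proof}
The singular locus is found from the partial derivatives.
It has codimension $3$ in the irreducible hypersurface $N$, so $N$ is normal.

We blow up $\Sigma$.
In the charts corresponding to $m$, $s$, $v$ and $w$, the strict transform is given respectively by
\[
s' = w'^2-qv'^2, \quad m' = w'^2-qv'^2, \quad m's' = w'^2-q, \quad m's'+qv'^2 = 1.
\]
All four are smooth.
Since $\Sigma$ has codimension $4$ in $\mathbf C^5$ and $N$ has multiplicity $2$ along it, the discrepancy is $3-2 = 1$.
\end{proof}

Let $H = \mathbf C[N][\alpha,\beta]$.
We give it a second grading, called the {\em weight}, in which $\alpha,\beta$ have weight $1$, $v,w$ have weight $-1$, $m$ has weight $-2$, and $q,s$ have weight $0$.

\begin{Lem}\label{invariants}
The substitution
\begin{equation}\label{param}
(x,y,z) = m(\alpha^2,\alpha\beta,\beta^2), \quad (v_1,v_2) = v(\alpha,\beta), \quad (w_1,w_2) = w(\alpha,\beta)
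\end{equation}
identifies $\bar A$ with the weight $0$ part of $H$.
In particular $\bar A$ is a normal domain of dimension $5$.
\end{Lem}

\begin{proof}
Modulo $t$, the elements $e_1,\dots,e_6$ are, up to sign, the $2 \times 2$ minors of
\begin{equation}\label{matrix}
\begin{pmatrix} x & y & v_1 & w_1 \\ y & z & v_2 & w_2 \end{pmatrix}.
\end{equation}
They generate the prime ideal of the rational normal scroll of type $(2,1,1)$.
Hence (\ref{param}) identifies the quotient by these six elements with the weight $0$ part $B$ of $\mathbf C[\alpha,\beta,m,v,w,q,s]$.

The polynomial $h = ms-w^2+qv^2$ has weight $-2$.
Every monomial of weight $2$ is divisible by $\alpha^2$, $\alpha\beta$ or $\beta^2$.
Thus the weight $0$ part of the ideal $(h)$ is generated over $B$ by $\alpha^2h$, $\alpha\beta h$ and $\beta^2h$.
These are the images of $e_7$, $e_8$ and $e_9$, which proves the first assertion.

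A ring of invariants of a normal domain is a normal domain.
The dimension is $5$ because a scroll of dimension $3$ has a cone of dimension $4$, we add $q$ and $s$, and we cut by a non-zero ideal which is principal where $x \ne 0$.
\end{proof}

Let $\Pi \subset \text{Spec }\bar A$ be the plane, with coordinates $(q,s)$, on which the matrix (\ref{matrix}) vanishes.
Outside $\Pi$ this matrix has rank $1$, and its column space defines a morphism
\[
\varphi = (\alpha:\beta): \text{Spec }\bar A \setminus \Pi \to \mathbf P^1.
\]

\begin{Prop}\label{format}
(1) $\text{\rm Spec }\bar A$ has Gorenstein terminal singularities, and it is smooth outside $\Pi$.

(2) The closure $Z \subset \mathbf P^1 \times \text{\rm Spec }\bar A$ of the graph of $\varphi$ contains $\mathbf P^1 \times \Pi$.

(3) $A$ is a domain of dimension $6$, and it is flat over $\mathbf C[t]$.
\end{Prop}

\begin{proof}
Let $E$ be the total space of the vector bundle $\mathcal O(-2) \oplus \mathcal O(-1)^{\oplus 2} \oplus \mathcal O^{\oplus 2}$ on $\mathbf P^1$, with fiber coordinates $(m,v,w,q,s)$.
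The formulas (\ref{param}) embed $E$ as a closed subvariety of $\mathbf P^1 \times \mathbf C^9$.
The polynomial $h$ is a section of the pull-back of $\mathcal O(-2)$ to $E$.
Its zero locus is irreducible, since it is covered by two charts isomorphic to $\mathbf C \times N$, and it coincides with the graph of $\varphi$ away from $\{m=v=w=0\} = \mathbf P^1 \times \Pi$.
Hence this zero locus is $Z$, and we obtain (2).

The projection $\pi: Z \to \text{Spec }\bar A$ is projective, and it is an isomorphism outside $\Pi$.
It is small, because $\mathbf P^1 \times \Pi$ has codimension $2$ in $Z$.
By Lemma \ref{N}, $Z$ is terminal and is smooth outside $\mathbf P^1 \times \Pi$.

The canonical sheaf of $E$ is the pull-back of $\mathcal O(-2+4) = \mathcal O(2)$, so $K_Z \sim 0$ by adjunction.
Since $\pi$ is small and $\bar A$ is normal, the canonical divisor of $\text{Spec }\bar A$ is trivial as well, and $\pi$ is crepant.
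A crepant small morphism does not change the exceptional divisors or their discrepancies.
So $\text{Spec }\bar A$ is terminal.
It is then Cohen-Macaulay with trivial canonical sheaf, and (1) follows.

For (3), let $J \subset A$ be the ideal of $t$-power torsion elements.
By Lemma \ref{generic}, $A/J$ is a domain whose graded pieces are finitely generated free $\mathbf C[t]$-modules.
Hence $A/(J+tA)$ has the Hilbert function of a graded polynomial ring in five variables, and so it has dimension $5$.
It is a quotient of the $5$-dimensional domain $\bar A$, thus $J \subset tA$.
As $A/J$ has no $t$-torsion, we get $J = tJ$.
But $J$ is killed by a power of $t$, so $J = 0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main theorem: terminal limits}

Let $n \ge 3$ and $d = 4k+1$.
We adjoin to $A$ variables $u_3,\dots,u_{n+1}$ of degree $1$, and write
\[
u = (x,y,z,u_3,\dots,u_{n+1}), \qquad S = \mathbf C[u,q].
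\]
We choose general forms $V_1,V_2 \in S_{2k}$ and $f \in S_d$, and define
\[
R = A[u_3,\dots,u_{n+1}]/(v_1-V_1,\, v_2-V_2,\, s-f).
\]
Let $\mathcal X = \text{Proj }R$, restricted to a small disk $\Delta$ around $t = 0$, and let $\mathcal L = \mathcal O(1)$.

The cone $C = \text{Spec }\bar R$ over $X_0$ is cut out by three equations in
\[
T = \text{Spec }\bar A \times \mathbf C^{n-1}, \qquad \dim T = n+4.
\]
We denote by $c_i \ne 0$ the coefficient of $q^k$ in $V_i$.

\begin{Lem}\label{orbit}
The locus $C \cap \{u=0\}$ consists of the origin and a single $\mathbf G_m$-orbit $O$, given by
\[
q = r^2, \quad v_i = c_ir^{2k}, \quad w_i = c_ir^{2k+1}, \quad s = 0 \qquad (r \in \mathbf C^*).
\]
The scheme $C$ is smooth of dimension $n+1$ along $O$.
\end{Lem}

\begin{proof}
If $u = 0$, then $f = 0$ because $d$ is odd, and $V_i = c_iq^k$.
So $s = 0$ and $v_i = c_iq^k$.
The equations $e_7,e_8,e_9$ become $w_iw_j = qv_iv_j$, which say that $(w_1,w_2) = r(v_1,v_2)$ for a square root $r$ of $q$.
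The other equations then hold.
This gives the first assertion.

Along $O$ we have $v_1 \ne 0$.
Thus $T$ is locally isomorphic to the chart $\alpha = 1$ of $Z \times \mathbf C^{n-1}$, on which
\[
(x,y,z) = (m,m\beta,m\beta^2), \qquad (v_1,v_2) = (v,v\beta), \qquad w_1 = w.
\]
Since $w \ne 0$, the equation $w^2 = ms+qv^2$ shows that
\[
(\beta,v,s,m,q,u_3,\dots,u_{n+1})
\]
are local coordinates on $T$.

At a point of $O$ we have $m=0$, so the differentials of $x,y,z$ are multiples of $dm$.
Hence $dV_1$, $dV_2$ and $df$ lie in the span of $dm$, $dq$ and the $du_j$.
Modulo this span, the differentials of the three equations of $C$ are
\[
dv, \qquad v\,d\beta + \beta\,dv, \qquad ds.
\]
They are linearly independent because $v \ne 0$.
\end{proof}

\begin{Lem}\label{cone}
$\bar R$ is a Gorenstein ring of dimension $n+1$.
The punctured cone $C \setminus \{0\}$ has terminal singularities, and it is smooth outside $\Pi \times \mathbf C^{n-1}$.
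\end{Lem}

\begin{proof}
On the open set $U = \{u \ne 0\} \subset T$, the three linear systems spanned by $(v_1,S_{2k})$, $(v_2,S_{2k})$ and $(s,S_d)$ have no base points.
The three equations of $C$ are general members of them.
By Proposition \ref{format} and Bertini's theorem, $C \cap U$ has pure dimension $n+1$, is terminal, and is smooth outside $\Pi \times \mathbf C^{n-1}$.
The rest of $C$ is described in Lemma \ref{orbit}.

Therefore $C$ has codimension $3$ in the Gorenstein variety $T$.
Its three equations form a regular sequence, and $\bar R$ is Gorenstein.
\end{proof}

\begin{Thm}\label{terminal}
The pair $(\mathcal X,\mathcal L)$ is a flat polarized family which satisfies (1), (2) and (3) of Theorem \ref{main}.
Moreover $X_0$ is not $\mathbf Q$-factorial.
\end{Thm}

\begin{proof}
By Lemma \ref{generic}, the fiber $X_t$ for $t \ne 0$ is the hypersurface in $\mathbf P^{n+1}$ defined by the form
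\[
F_t = t^{-2}(zV_1^2-2yV_1V_2+xV_2^2) - f
\]
of degree $d$, where $(y^2-xz)/t^2$ is substituted for $q$.
For fixed $V_1$ and $V_2$, the form $F_1$ runs through all forms of degree $d$ in $u$ as $f$ varies.
So $F_1$ is smooth for our general choice.
Then $F_t$ is smooth for all but finitely many $t$, and (1) holds on a small disk.

The ring $A[u_3,\dots,u_{n+1}]$ is flat over $\mathbf C[t]$, and the three equations of $R$ form a regular sequence modulo $t$.
By the local criterion of flatness, $\mathcal X \to \Delta$ is flat along $X_0$, hence everywhere.

By Lemma \ref{orbit}, the only point of $\mathcal X$ at which $u = 0$ is the point $b \in X_0$ corresponding to $O$.
Neither $w_1$ nor $q$ vanishes at $b$, and $w_1/q^k$ has degree $1$.
So $\mathcal L$ is an ample invertible sheaf by \S 2.1.

(2) By Lemma \ref{cone}, $X_0$ is normal with Gorenstein terminal singularities.
It is connected by (\ref{ACM}), hence a variety.
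The invertible sheaf $\omega_{\mathcal X/\Delta} \otimes \mathcal L^{\otimes (n+2-d)}$ is trivial on the generic fiber.
As the total space is normal and the fibers are reduced and irreducible, this sheaf is a pull-back from the base.
We obtain the formula for $\omega_{X_0}$ by restriction.

(3) By (\ref{ACM}), $\bar R$ is the section ring of $L_0$.
All the equations have degree at least $2$, so its degree $1$ part has the basis $u$.
Thus $h^0(X_0,L_0) = n+2$, and the base locus of $\vert L_0 \vert$ is $\{b\}$.

The Picard group of any complete intersection of dimension at least $3$ in a projective space is generated by $\mathcal O(1)$ (\cite{SGA2} XII, Corollaire 3.7).
Every ample invertible sheaf on it is therefore very ample.
Since $L_0$ has a base point, $X_0$ is not such a variety.

Next we eliminate $v_1,v_2,s$, and write $\bar R = \mathbf C[u,q,w_1,w_2]/I$.
Let $\mathfrak m$ be the irrelevant ideal of this polynomial ring.
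The ideal $I$ has codimension $4$ and is contained in $\mathfrak m^2$.
It suffices to show that the images of $e_1,\dots,e_5$ are linearly independent in $I/\mathfrak mI$.
Their degrees are $2$, $2k+1$, $2k+1$, $2k+2$, $2k+2$, and the other generators have degree at least $4k+1 > 2k+2$.

The element $e_1 = xz-y^2$ has the lowest degree, so it is not in $\mathfrak mI$.
The coefficients of $q^k$ in $e_2$ and $e_3$ are the independent linear forms $c_2x-c_1y$ and $c_2y-c_1z$, whereas a multiple of $e_1$ has order at least $2$ in $u$.
Finally, a non-trivial linear combination of $e_4$ and $e_5$ involves $w_1$ or $w_2$, and no element of $\mathfrak mI$ of degree $2k+2$ does.
This proves (3).

It remains to consider $\mathbf Q$-factoriality.
Let $P \subset X_0$ be the locus corresponding to $\Pi \times \mathbf C^{n-1}$.
It is the intersection of two general hypersurfaces of degree $2k$ in $\mathbf P(1^{n-1},2)$, so it is non-empty of dimension $n-3$.

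The inverse image of $C$ in $Z \times \mathbf C^{n-1}$ is defined by three equations, so each of its components has dimension at least $n+1$.
Its part over $\Pi \times \mathbf C^{n-1}$ has dimension $n-1$.
Hence it is irreducible.
It follows that the closure $\tilde X \subset \mathbf P^1 \times X_0$ of the graph of $\varphi$ contains $\mathbf P^1 \times P$.
Thus $\tilde X \to X_0$ is a small projective morphism which is not an isomorphism, and $X_0$ is not $\mathbf Q$-factorial.
\end{proof}

\begin{Rem}\label{why}
Suppose that $(X,L)$ is a smooth limit of hypersurfaces of dimension $n \ge 3$.
Then $X$ is diffeomorphic to a hypersurface, and $\text{Pic}(X) = \mathbf Z L$.
Hence every member of $\vert L \vert$ is reduced and irreducible, and linearly independent sections $x,y,z$ of $L$ cannot satisfy $xz = y^2$.
So no other choice of $V_1$, $V_2$ and $f$ gives a smooth limit.
\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
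\section{Main theorem: the threefold case}

We keep the notation of \S 4, and assume that $n = 3$.

\begin{Thm}\label{nodal}
The total space $\mathcal X$ is smooth, and the singularities of $X_0$ are exactly $2k^2$ nodes.
The morphism $\tilde X \to X_0$ is a projective small resolution.
\end{Thm}

\begin{proof}
By Lemma \ref{cone}, $X_0$ is smooth outside $P$.
By flatness, $\mathcal X$ is also smooth outside $P$.

Let $V'_1,V'_2,f' \in \mathbf C[u_3,u_4,q]$ be the restrictions of $V_1,V_2,f$ to $x=y=z=0$.
Then $P = \{V'_1=V'_2=0\} \subset \mathbf P(1,1,2)$.
The sheaf $\mathcal O(2k)$ on this surface is very ample with self-intersection number $(2k)^2/2$.
Since the $V'_i$ are general, $P$ consists of $2k^2$ transversal intersection points, all different from the vertex.
Since $f$ is general, $s = f'$ does not vanish at any of them.

When $s$ is inverted, the equations $e_6,\dots,e_9$ read
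\begin{equation}\label{chart}
\begin{gathered}
t = \frac{w_2v_1-w_1v_2}s, \\
x = \frac{w_1^2-qv_1^2}s, \quad y = \frac{w_1w_2-qv_1v_2}s, \quad z = \frac{w_2^2-qv_2^2}s.
\end{gathered}
\end{equation}
So $A[s^{-1}]$ is a quotient of $\mathbf C[q,v_1,v_2,w_1,w_2,s^{\pm 1}]$.
Both rings are domains of dimension $6$ by Proposition \ref{format}, hence they are equal.

Let $p \in \text{Spec }R$ be a point above a point of $P$.
Near $p$, $\text{Spec }R$ is defined by three equations in the smooth space with coordinates
\[
(u_3,u_4,q,w_1,w_2,v_1,v_2,s).
\]
The functions $x,y,z$ vanish to order at least $2$ at $p$ by (\ref{chart}).
Hence the tangent space at $p$ is given by
\[
dv_1 = dV'_1, \qquad dv_2 = dV'_2, \qquad ds = df'.
\]
Thus $\text{Spec }R$ is smooth of dimension $5$ at $p$, and $du_3,du_4,dq,dw_1,dw_2$ form a basis of its cotangent space.

By transversality, $dV'_1$ and $dV'_2$ are linearly independent at $p$.
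It follows that $v_1,v_2,w_1,w_2$, divided by suitable powers of a local generator of $\mathcal L$, are local coordinates on $\mathcal X$.
By (\ref{chart}), $t$ is a unit multiple of $w_2v_1-w_1v_2$ in these coordinates.
Therefore $\mathcal X$ is smooth and $X_0$ has a node at each point of $P$.

Near such a node we have $\varphi = (v_1:v_2) = (w_1:w_2)$.
The closure of its graph is one of the two small resolutions of $\{w_2v_1 = w_1v_2\}$.
Away from the nodes $\varphi$ is a morphism, so $\tilde X$ is smooth.
\end{proof}

\begin{Rem}
The number of nodes is $2k^2 = (d-1)^2/8$.
By Theorem \ref{factorial}, a non-factorial nodal hypersurface of the same degree has at least eight times as many.
\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Example: quintic threefolds}

Let $n = 3$ and $k = 1$.
Then $X_0 \subset \mathbf P(1^5,2,3^2)$ is a threefold with trivial canonical sheaf and two nodes $P_1,P_2$.
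We denote by $C_1,C_2 \subset \tilde X$ the exceptional curves.

\begin{Thm}\label{quintic}
(1) $\tilde X$ is a projective Calabi-Yau threefold with $h^{1,1} = 2$ and $h^{2,1} = 100$.

(2) The Kuranishi space $M$ of $X_0$ is smooth of dimension $101$, and the singular fibers are parametrized by a smooth divisor $D \subset M$.

(3) The general fiber over $M$ is a smooth quintic threefold.
Every fiber over $D$ has two nodes and is not isomorphic to a hypersurface in $\mathbf P^4$.
\end{Thm}

\begin{proof}
(1) We have $K_{\tilde X} \sim 0$ because the resolution is small.
By (\ref{ACM}) and the rationality of nodes, $H^i(\tilde X,\mathcal O_{\tilde X}) = 0$ for $i = 1,2$.

Since $\mathcal X$ is smooth, the Kodaira-Spencer class of $\mathcal X \to \Delta$ has non-zero image in both $T^1_{X_0,P_1}$ and $T^1_{X_0,P_2}$.
By Theorem \ref{known} (1), there is a relation $a_1[C_1]+a_2[C_2] = 0$ with $a_1a_2 \ne 0$.
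The classes $[C_i]$ are non-zero because $\tilde X$ is projective.
So they span a space of dimension $\delta = 1$.

A smooth quintic threefold has $b_2 = 1$ and $e = -200$.
By Theorem \ref{known} (3), we have $b_2(\tilde X) = 2$ and $e(\tilde X) = -196$.
As $e = 2(h^{1,1}-h^{2,1})$, we obtain (1).

(2) By Theorem \ref{known} (1) and (2), $M$ is smooth of dimension $100+(2-\delta) = 101$.
The Kuranishi space of $\tilde X$ is smooth of dimension $100$, and blowing down embeds it as a smooth divisor $D \subset M$.

Let $D_i \subset M$ be the locus over which the node $P_i$ is not smoothed.
It is the zero fiber of the map from $M$ to the one-dimensional versal deformation space of $P_i$.
This map has non-zero differential, as we saw in the proof of (1).
So $D_i$ is a smooth divisor.
It contains $D$, hence $D_1 = D_2 = D$ as germs.

(3) Since $H^2(X_0,\mathcal O_{X_0}) = 0$, the sheaf $L_0$ extends to a relatively ample invertible sheaf over $M$.
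It has five sections on every fiber by (\ref{ACM}) and semi-continuity.
It is very ample on the fibers $X_t$ with $t \ne 0$, and therefore on the general fiber over $M$.
Hence the general fiber is a smooth quintic.

A fiber $X'$ over $D$ has two nodes and trivial canonical sheaf.
It has a small resolution which is a small deformation of $\tilde X$, and this resolution is projective because $h^{2,0}(\tilde X) = 0$.
So $X'$ is not factorial.
If it were a hypersurface in $\mathbf P^4$, it would be a quintic with $2 < 16$ nodes, which contradicts Theorem \ref{factorial}.
\end{proof}

By \cite{OS}, every smooth limit of quintic threefolds is a quintic.
Theorem \ref{quintic} shows that, once nodes are admitted, the limits which are not quintics already appear in codimension one.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{BCP}
I. Bauer, F. Catanese and R. Pignatelli,
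{\em Canonical rings of surfaces whose canonical system has base points},
in Complex Geometry (G\"ottingen, 2000), Springer, 2002, 37--72.

\bibitem{Cheltsov}
I. Cheltsov,
{\em Factorial threefold hypersurfaces},
J. Algebraic Geom. {\bf 19} (2010), 781--791.

\bibitem{Clemens}
C. H. Clemens,
{\em Double solids},
Adv. in Math. {\bf 47} (1983), 107--230.

\bibitem{DLT}
K. DeVleming, J. Li and S. Torres,
{\em Weighted projective degenerations of $\mathbb P^n$},
arXiv:2606.21660.

\bibitem{DS}
K. DeVleming and D. Stapleton,
{\em Smooth limits of plane curves of prime degree and Markov numbers},
J. \'Ec. polytech. Math. {\bf 11} (2024).

\bibitem{Friedman}
R. Friedman,
{\em Simultaneous resolution of threefold double points},
Math. Ann. {\bf 274} (1986), 671--689.

\bibitem{Fujita}
T. Fujita,
{\em Classification Theories of Polarized Varieties},
London Math. Soc. Lecture Note Ser. {\bf 155}, Cambridge Univ. Press, 1990.

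\bibitem{Griffin}
E. Griffin,
{\em Families of quintic surfaces and curves},
Compositio Math. {\bf 55} (1985), 33--62.

\bibitem{SGA2}
A. Grothendieck,
{\em Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)},
North-Holland, 1968.

\bibitem{Horikawa}
E. Horikawa,
{\em On deformations of quintic surfaces},
Invent. Math. {\bf 31} (1975), 43--85.

\bibitem{Kawamata}
Y. Kawamata,
{\em Unobstructed deformations: a remark on a paper of Z. Ran},
J. Algebraic Geom. {\bf 1} (1992), 183--190.

\bibitem{KM}
J. Koll\'ar and S. Mori,
{\em Birational Geometry of Algebraic Varieties},
Cambridge Tracts in Math. {\bf 134}, Cambridge Univ. Press, 1998.

\bibitem{Mori}
S. Mori,
{\em On a generalization of complete intersections},
J. Math. Kyoto Univ. {\bf 15} (1975), 619--646.

\bibitem{OS}
J. C. Ottem and S. Schreieder,
{\em On deformations of quintic and septic hypersurfaces},
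J. Math. Pures Appl. {\bf 135} (2020), 140--158.

\bibitem{Ran}
Z. Ran,
{\em Deformations of Calabi-Yau Kleinfolds},
in Essays on Mirror Manifolds, International Press, 1992, 451--457.

\bibitem{Reid}
M. Reid,
{\em Surfaces with $p_g=3$, $K^2=4$ according to E. Horikawa and D. Dicks},
in Proceedings of the Algebraic Geometry Mini-Symposium (Tokyo, 1989).

\bibitem{Tian}
G. Tian,
{\em Smoothing 3-folds with trivial canonical bundle and ordinary double points},
in Essays on Mirror Manifolds, International Press, 1992, 458--479.

\end{thebibliography}

\end{document}
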